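\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\textsc{A Short Proof of Cardy's Formula\\ for the Chayes--Lei Models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract:} We give a short proof of the theorem of Chayes and Lei that their flower models satisfy Cardy's formula. As far as connections are concerned, these models are fair site percolation on a random triangulation. An orthogonality identity from recent work on Voronoi percolation shows that the sum underlying Smirnov's argument is small along large closed cluster boundaries. We close up the open boundaries along a circle and take expectations; rotational symmetry then gives the Cauchy--Riemann equation. The original restriction on the parameter is not needed.}

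{\footnotesize {\bf Keywords:} Cardy's formula, critical percolation, color switching, random triangulations.}
\end{quote}

\section{Introduction}
\subsection{Introductory Remarks}

Smirnov \cite{Smir} proved Cardy's formula \cite{Cardy} for site percolation on the triangular lattice. Chayes and Lei \cite{CL} extended it to a family of locally correlated models derived from bond percolation on that lattice. They restore color switching by means of auxiliary random variables, which allow or forbid paths to touch and to share hexagons. This requires long case analyses, a restricted FKG inequality, and multi--arm estimates based on Kesten's separation of arms \cite{Kesten}. The later treatments of these models known to us, such as \cite{BCL, BR}, build on that argument.

The proof given here has none of these ingredients. Its only case analysis is the short proof of Lemma \ref{coupling}, and the only facts it takes from percolation theory are the inequalities of Harris and van den Berg--Kesten--Reimer. No lemma of \cite{CL} is used. The hypothesis $a^2\ge 2s^2$ of \cite{CL} is dropped, and symmetry under rotation by $120^\circ$ suffices.

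\subsection{Background and Outline}

Smirnov's functions $u_0,u_1,u_2$ are the probabilities that a point lies in three random regions $D_0,D_1,D_2$, each cut off by an extremal crossing. On any triangulation, color switching gives a linear relation among the expected sums of a certain edge function $p$ along the boundaries of these regions. For equilateral triangles $p=dz$, and the relation says that a contour integral vanishes. For other triangles $p\ne dz$. This obstruction was studied by Beffara \cite{Bef}, and it is why the short proof of Khristoforov and Smirnov \cite{KS} does not apply here as it stands.

The closest earlier work is OpenAI's proof of Cardy's formula for Voronoi percolation \cite{OA}. From it we take the splitting $dz=p+q$, the completion of the domain by three exterior sites, an orthogonality identity (Lemma \ref{orth}), and the observation that the sum of $p$ around a large \emph{closed} boundary is therefore small (Lemma \ref{closed}). We reprove both lemmas. The toggling of paths in Section \ref{switching} is the form of color switching used in \cite{KS}. That orthogonality bounds crossing probabilities by Dirichlet energies (Lemma \ref{energy}) was shown by Li \cite{Li}.

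Most of \cite{OA} is devoted to passing from closed boundaries to open arcs, configuration by configuration. We replace that passage by Lemmas \ref{local} and \ref{contour}, which, together with the representation of the model in Lemma \ref{coupling}, are the main new points. We cut $D_j$ along a circle so that the pieces inside have closed boundaries. The sum of $p$ inside the circle is then essentially minus the sum along the cut. The latter is local, so its \emph{expectation} is the integral of $u_j$ against a measure on the circle. We never identify this measure, since its symmetry is enough.

The following standard facts are used for independent colors on a finite set of sites. Increasing events are positively correlated \cite{Harris}. If $A\,\square\,B$ is the event that the colors on two disjoint sets of sites force $A$ and $B$ respectively, then $P(A\,\square\,B)\le P(A)P(B)$; this is the BK inequality \cite{BK} for increasing events and Reimer's inequality \cite{Reimer} in general. We also use Menger's theorem. Throughout, $\tau=e^{2\pi i/3}$ and $B_r(x)$ is the Euclidean disc of radius $r$ about $x$.

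\section{The Flower Models}
\subsection{Definitions and the Model}

Tile the plane by regular hexagons, with neighboring centers at distance one. A \emph{flower} consists of a hexagon, its \emph{iris}, and the six adjacent hexagons, its \emph{petals}, numbered cyclically. A \emph{floral arrangement} is a collection of flowers, no two of which share a hexagon.

\begin{defn}[\cite{CL}]\label{model}
Fix $s\in[0,\frac13]$ and put $a=\frac12(1-3s)$. Hexagons other than irises are independently blue or yellow with probability $\frac12$. Given their colors, the irises are independent, with the following laws.
\begin{itemize}
\item If exactly three petals are blue and exactly one pair of them is adjacent (a \emph{trigger}), the iris is blue or yellow with probability $\frac12$ each.
\item Otherwise it is blue or yellow with probability $a$ each, and is in each of three split states with probability $s$. A split iris is cut, between the midpoints of two opposite sides, into a blue tile and a yellow tile. The blue tile touches the petals $1234$, $3456$ or $5612$.
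\end{itemize}
\end{defn}

\subsection{Scaling Limit and the Main Theorem}

Let $\mathcal D$ be a bounded simply connected domain with piecewise smooth boundary, or any Jordan domain. Its boundary is divided, counterclockwise, into closed arcs $\mathscr A,\mathscr B,\mathscr C$, with no point common to all three. We call $\mathscr C,\mathscr B,\mathscr A$ the arcs $0,1,2$. Let $\mathbb T$ be the closed triangle with vertices $\bar\tau^j$, and let $h_j$ be the barycentric coordinate which equals one at $\bar\tau^j$. Let $\varphi:\mathbb T\to\overline{\mathcal D}$ be the conformal map taking the side $\{h_j=0\}$ to arc $j$. The \emph{Cardy--Carleson functions} $h_{\mathscr C},h_{\mathscr B},h_{\mathscr A}$ are $h_j\circ\varphi^{-1}$ for $j=0,1,2$.

Let $\Lambda_N$ be a simply connected union of hexagons, with three boundary arcs, which approximates $N\mathcal D$. All we require is that the corresponding maps $\varphi_N:\mathbb T\to N^{-1}\Lambda_N$ converge uniformly to $\varphi$. For Jordan domains this holds whenever the marked boundary curves converge uniformly, by Rad\'o's theorem \cite[Chapter 2]{Pom}. Given a floral arrangement $\mathfrak F$ of the plane, $\Lambda_N$ carries those flowers of $\mathfrak F$ which it contains. Changing the arrangement within distance $o(N)$ of the boundary would make no difference below.

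For a hexagon vertex $z$ in $\Lambda_N$, let $u^B_j(z)$ be the probability that a self--avoiding path of blue tiles joins the two arcs other than $j$ and separates $z$ from arc $j$. Define $u_j^Y$ likewise in yellow. After rescaling, $u_0^B,u_2^B,u_1^B$ are the functions $U_N^B,V_N^B,W_N^B$ of \cite{CL}.

\begin{thm}\label{main}
Let $0\le s\le\frac13$, and let $\mathfrak F$ be doubly periodic and invariant under a rotation of the tiling by $120^\circ$. Then for each $j$,
\[
\lim_{N\to\infty}\ \max_{z}\ \bigl|u_j^B(z)-h_j\bigl(\varphi_N^{-1}(z/N)\bigr)\bigr|=0,
\]
and the same holds for $u_j^Y$. In particular $U_N^B\to h_{\mathscr C}$, $V_N^B\to h_{\mathscr A}$ and $W_N^B\to h_{\mathscr B}$ in $\mathcal D$, and the yellow functions have the same limits.
\end{thm}

\subsection{An Equivalent Random Triangulation}

Start from the triangular lattice of hexagon centers. The petals of a flower span a hexagon, which is triangulated by the six edges at the iris. A \emph{zigzag} is one of the six triangulations of this hexagon obtained from the diagonals $\{13,14,46\}$ by rotations and reflections. Independently for each flower, with probability $3s$, delete the iris and insert a uniformly chosen zigzag. Call the resulting triangulation $\T$, and color its sites independently and fairly.

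We write $P,E$ for probability and expectation given $\T$, and $\PP,\EE$ when $\T$ is averaged as well. The edges of $\T$ have length at most $2$, and its degrees are at most $7$.

\begin{lemma}\label{coupling}
The flower model and the coloring of $\T$ can be coupled so that all non--iris hexagons have the same colors and, within each flower, the same petals are connected.
\end{lemma}

\begin{proof}
Fix the petal colors. In both models the blue connections within the flower determine the yellow ones and conversely, by planar duality. There is nothing to prove unless the blue petals form two or three arcs.

Suppose one color occupies just two non--adjacent petals. Exactly one of the three split states joins them, as do exactly two of the six zigzags. So they are joined with probability $a+s$ in both models.

The remaining configurations with two blue arcs are the triggers. In a trigger exactly one color gets connected, and a reflection of the flower exchanges the petal colors. So the probability is $\frac12$ in $\T$, as it is in Definition \ref{model}.

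Finally, let the petals alternate. Each split state and each zigzag joins exactly one pair of blue petals. So in both models all three are joined with probability $a$, none with probability $a$, and each single pair with probability $s$.
\end{proof}

A \emph{circuit} in an annulus is a simple cycle in it which surrounds the hole. The following estimates are proved in Appendix 1.

\begin{thm}\label{critical}
There are constants $c,\vartheta>0$ and $C$ such that, for every floral arrangement, every realization of $\T$, either color, and all sufficiently large $\ell\le L$:
\begin{enumerate}
\item[(i)] $B_{4\ell/3}(x)\setminus B_\ell(x)$ contains a circuit of that color with probability at least $c$.
\item[(ii)] A path of that color crosses $B_L(x)\setminus B_\ell(x)$ with probability at most $C(\ell/L)^\vartheta$.
\item[(iii)] Consider families of paths of that color in $B_L(x)$, each of diameter at least $\ell$, with no site on more than seven of them. Each moment of the largest size of such a family is bounded in terms of $L/\ell$.
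\end{enumerate}
\end{thm}

By Lemma \ref{coupling}, (ii) holds in the flower model too.

\section{Pockets and Color Switching}
\subsection{Pockets}

Consider a colored triangulation of the plane or of the sphere, with multiple edges allowed. Sets of triangles are \emph{connected} through common sides. For such a set $D$, let $\partial D$ consist of the directed edges with a triangle of $D$ on the left and a triangle not in $D$ on the right. The latter is an \emph{outer triangle}, and its third vertex is an \emph{apex} of $D$.

\begin{defn}
A \emph{pocket} is a finite connected set $D$ of triangles, with $\partial D\neq\emptyset$, such that all sites on $\partial D$ are blue and all apexes lie in one yellow cluster.
\end{defn}

If $Y$ is a yellow cluster, every finite component of the set of triangles with no vertex in $Y$ is a pocket. Also, a path from an apex to a vertex of $D$ must meet $\partial D$. Hence, for any set $D$ of triangles,
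\begin{equation}\label{shield}
\text{if $\partial D$ is blue, no yellow path joins an apex to a vertex of $D$.}
\end{equation}

Divide the exterior of $\Lambda_N$ into three tiles $o_0,o_1,o_2$ meeting at infinity, with $o_j$ attached along arc $j$. Regarded as sites, these complete $\T$ to a triangulation of the sphere. The adjacency graph of the tiles of the flower model is completed in the same way. Points where three tiles meet are identified with triangles. Let $t_\infty$ be the triangle $o_0o_1o_2$, and let $e_j$ be its side opposite $o_j$. These sides are in positive order around $t_\infty$.

A subscript $j$ on a probability or expectation means that $o_j$ is yellow and the other two exterior sites are blue. Let $D_j$ be the component, among the triangles with no vertex in the yellow cluster of $o_j$, which has $e_j$ as a side. Put $D_j=\emptyset$ if there is none.

\begin{lemma}\label{corner}
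A triangle lies in $D_j$ if and only if a simple blue cycle through $e_j$ separates it from $o_j$. If $D_j\neq\emptyset$, then $\partial D_j$ is such a cycle.
\end{lemma}

\begin{proof}
The triangles which such a cycle separates from $o_j$ are connected, avoid the cluster of $o_j$, and include one with side $e_j$. So they lie in $D_j$. Conversely, $\partial D_j$ is a union of simple blue cycles. The one through $e_j$ has the connected set $D_j$ on one side and $t_\infty$ on the other. By the first part, $D_j$ is that whole side.
\end{proof}

Thus $u_j^B(z)$ is the probability that $z\in D_j$ in the flower model.

Call a function $f$ on directed edges \emph{balanced} if its values on the three clockwise sides of each triangle add up to zero. For sets $D,S$ of triangles, let $f(D;S)$ be the sum of $f$ over those edges of $\partial D$ whose outer triangle is in $S$. Let $f(D)$ be the sum over all of $\partial D$.

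Number the sides of each triangle $t$ by $k=0,1,2$ in positive order, and direct them clockwise. A balanced function then has values $\alpha_t\tau^k+\beta_t\bar\tau^k$ on them, and the two summands do not depend on where the numbering starts. Applied to the displacement $dz$ along the edges of $\T$, this defines a splitting
\[
dz=p+q,
\]
with $p$ the first summand. Both parts are balanced and bounded. A rotation of the picture by $120^\circ$ multiplies them by $\tau$.

\subsection{Color--Switching Lemmas}\label{switching}

Let a finite triangulation of the sphere be colored fairly, and let $\Gamma$ be its cubic dual graph. The edges of $\Gamma$ separating different colors form a uniformly distributed even subgraph, which is a union of disjoint \emph{loops}. A \emph{label} is a pair $(L,M)$, where $L$ is one of these loops and $M$ is a component of the topological space $\Gamma\setminus L$. For functions of the coloring and a label, put
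\[
\langle X,X'\rangle=E\sum_{(L,M)}X(L,M)\overline{X'(L,M)}.
\]
For a triangle $t$, let $Z_t(L,M)=\tau^k$ if $L$ passes through $t$, omits the $k$th edge at $t$, and the interior of that edge lies in $M$. Otherwise let $Z_t(L,M)=0$.

\begin{lemma}[\cite{OA}]\label{orth}
$\langle Z_t,Z_t\rangle\le1$, and $\langle Z_t,Z_{t'}\rangle=0$ for $t\ne t'$.
\end{lemma}

\begin{proof}
The first claim holds because $Z_t$ is nonzero on at most one label.

For distinct points $m,m'$ of $\Gamma$, subdivide edges as needed and let $\mathcal E(m,m')$ be the set of subgraphs with odd degree exactly at $m$ and $m'$. Toggling the edges of a path from $m$ to $m'$ is a bijection between this set and the even subgraphs. Suppose $m,m'$ are interior to edges, and let $L$ be a simple cycle. If they lie in one component of $\Gamma\setminus L$, the path can be chosen off $L$. If not, no member of $\mathcal E(m,m')$ contains $L$. So for $\eta$ uniform in $\mathcal E(m,m')$,
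\begin{equation}\label{toggle}
P(L\subset\eta)=P(L\text{ is a loop})\,\mathbf 1\{m,m'\text{ lie in one component of }\Gamma\setminus L\}.
\end{equation}
Put $H_m(L,M)=\mathbf 1\{m\in M\}$. Summing over $L$ shows that $\langle H_m,H_{m'}\rangle$ is the expected number of cycles in $\eta$.

Take points $m_k$ on the three edges at $t$, close to $t$, and likewise $m_l'$ close to $t'$. Then $Z_t=\sum_k\tau^kH_{m_k}$, and so
\[
\langle Z_t,Z_{t'}\rangle=E\sum_{k,l}\tau^{k-l}n_{kl}(\eta).
\]
Here $\eta$ is uniform in $\mathcal E(t,t')$, and $n_{kl}$ counts the cycles after the segments $tm_k$ and $t'm_l'$ are toggled. The sum vanishes for every $\eta$, as follows.

If $t$ has degree one, $n_{kl}$ does not depend on $k$; the same goes for $t'$ and $l$. Otherwise $t$ and $t'$ are joined by one strand or by three. With one strand, $n_{kl}=n+\mathbf 1\{k=k_0\}+\mathbf 1\{l=l_0\}$ for some $n,k_0,l_0$, and each term is free of one index. Three strands reverse the cyclic order, by planarity, so $n_{kl}=n+\mathbf 1\{k+l\equiv k_0 \bmod 3\}$. The sum is then $\sum_k\tau^{2k-k_0}=0$.
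\end{proof}

Every pocket $D$ gives a label. Let $Y$ be the cluster of its apexes, and let $L$ be the loop through one outer triangle. Each triangle on $L$ has a vertex in $Y$, so $L$ avoids $D$ by \eqref{shield}. Thus $L$ separates $D$ from $Y$, and therefore passes through \emph{all} the outer triangles. So $D$, with the dual edges at its triangles, is a component $M$ of $\Gamma\setminus L$. On this label $Z_t=\tau^k$ if side $k$ of $t$ belongs to $\partial D$, and $Z_t=0$ if $t$ is not an outer triangle.

\begin{cor}\label{bessel}
For balanced $f$, we have $E\sum_{D}|f(D)|^2\le\sum_e|f(e)|^2$, where $D$ runs over the pockets.
\end{cor}

\begin{proof}
$f(D)$ is the value of $\sum_t(\alpha_tZ_t+\beta_t\overline{Z_t})$ on the label of $D$. By Lemma \ref{orth}, this function has squared norm at most $2\sum_t(|\alpha_t|^2+|\beta_t|^2)=\frac23\sum_e|f(e)|^2$.
\end{proof}

The next lemma is a form of Smirnov's relations.

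\begin{lemma}\label{CR}
In the completed triangulation $\T$ of $\Lambda_N$, let the edge $e$ and the triangles of a set $S$ have no exterior vertex. Then
\begin{gather}
\sum_j\bar\tau^jE_j\,p(D_j;S)=0,\qquad \sum_j\bar\tau^jE_j\,\overline{q(D_j;S)}=0,\label{cr}\\
\sum_jP_j(e\text{ is a side of a triangle of }D_j)=1.\label{one}
\end{gather}
\end{lemma}

\begin{proof}
Color the exterior sites fairly too. With probability $\frac14$, a loop $L$ passes through $t_\infty$ and omits its $j$th edge. Up to an exchange of the colors, the conditional law is then $P_j$. The component of that edge in $\Gamma\setminus L$ is the one given by $D_j$, or is the edge alone if $D_j=\emptyset$. Multiplying $\langle Z_t,Z_{t_\infty}\rangle=0$ by the coefficient $\alpha_t$ or $\bar\beta_t$ of $dz$, and summing over $t\in S$, gives \eqref{cr}.

Let $m$ be the midpoint of the edge dual to $e$, and take points $m_j$ next to $t_\infty$ as before. Sum \eqref{toggle} over the cycles through $t_\infty$. This shows that a quarter of the $j$th term of \eqref{one} is the proportion of $\mathcal E(m,m_j)$ having a cycle through $t_\infty$. Toggling $m_jt_\infty$ turns these subgraphs into the members of $\mathcal E(m,t_\infty)$ in which $t_\infty$ has degree three and the strand from $m$ arrives by edge $j$. The four odd sets of edges at $t_\infty$ are equally likely, as one sees by toggling the three faces there. So the three proportions add up to $\frac14$.
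\end{proof}

\section{Convergence to the Cardy--Carleson Functions}
\subsection{Preliminary Remarks}

A hexagon vertex $z$ which is not on an iris corresponds to a triangle of every realization of $\T$. For such $z$ put $u_j(z)=\PP_j(z\in D_j)$, computed in $\T$. At other points use the value at a nearest such vertex. We prove in Appendix 2 that $u_j^B-u_j\to0$ away from the boundary, so the main task is to find the limit of $u_j$.

In either model, a site of $\partial D_j$ has blue paths to two of the arcs, by Lemma \ref{corner}, and is adjacent to the yellow cluster of the third. One of the three arcs is at a distance of order $N$. So Theorem \ref{critical}(ii) gives, for all $y$ and all $\ell\ge1$,
\begin{equation}\label{holder}
\PP_j\bigl(\partial D_j\text{ has a non--exterior site in }B_\ell(y)\bigr)\le C(\ell/N)^\vartheta .
\end{equation}

The \emph{position} of a triangle of $\T$ is its barycenter, unless its vertices all lie in one flower, in which case it is the center of that flower. A subset of the plane will also stand for the set of triangles positioned in it. The union of these triangles does not depend on $\T$.

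\subsection{Two Estimates for Pockets}

\begin{lemma}[after \cite{OA}]\label{closed}
In the periodic model in the plane, fix $r,\eps>0$. Then, uniformly in $x$,
\[
\EE\sum_D|p(D)|^2=o(N^2),
\]
where $D$ runs over the pockets in $B_{2rN}(x)$ of diameter at least $\eps N$.
\end{lemma}

\begin{proof}
Corollary \ref{bessel} holds in the plane for finitely supported $f$. To see this, complete large triangulated discs to spheres by one extra site and use Fatou's lemma.

Root each pocket at its lexicographically first vertex. Let $\sigma(L)$ be the expected sum of $|p(D)|^2$ over the pockets of diameter at most $L$ rooted in a fixed period cell. Apply the corollary to $p$ restricted to the triangles of $B_{3L}(0)$. By periodicity, $L^2\sigma(L)\le CL^2$. Hence $\sigma(\infty)<\infty$, and the sum in the lemma is at most $Cr^2N^2\bigl(\sigma(\infty)-\sigma(\eps N/2)\bigr)$.
\end{proof}

The second estimate says that large pockets contribute $O(h)$ to a region of size $h$, however they are selected.

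\begin{lemma}\label{local}
There are constants $K\ge10$ and $C$ with the following property. Fix $\T$, a large $h$, and a set $S$ of triangles in $B_h(y)$, and put $R=Kh$. There is a function $X$ of the colors in $B_R(y)$ with $EX^{3/2}\le Ch^{3/2}$ such that
\[
|p(D;S)|\le X
\]
whenever every component of $D$ is a pocket of diameter at least $3R$.
\end{lemma}

\begin{proof}
Choose a triangulated disc $\Delta$ with $B_{5h}(y)\subset\Delta\subset B_{6h}(y)$. An \emph{arm} is a yellow cluster of the coloring restricted to $B_R(y)$ which meets $\Delta$ and has a neighbor outside $B_R(y)$. Let $n$ be the number of arms. By Theorem \ref{critical}(ii) and the BK inequality, we can fix $K$ so that $P(n\ge k)\le2^{-9k}$ for all $k$.

For a set $I$ of sites, consider the triangles of $\Delta$ with no vertex in $I$. Let $G$ run over those of their components which reach $\partial\Delta$, and put
\[
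\Phi(I)=\sum_G|p(G;S)|,\qquad X=\max\{\Phi(I): I\text{ is a union of arms}\}.
\]
Note that $\Phi(I)$ does not depend on the colors.

Let $D$ be as in the statement. The cluster of each apex has diameter greater than $2R$, so each apex in $\Delta$ lies in an arm. Let $I$ be the union of these arms. By \eqref{shield}, $I$ contains no vertex of $D$. Hence $D\cap\Delta$ is a union of components $G$, and $|p(D;S)|\le X$.

To estimate $X$, complete $\Delta$ to a sphere by one yellow site, and let $Y$ be the cluster of that site. Let $X'$ be the sum of $|p(D';S)|$ over the components $D'$, of diameter at least $h$, of the triangles with no vertex in $Y$. Let $n'$ be the number of these pockets. Then $X'^2\le n'Q$, where $Q=\sum|p(D';S)|^2$. Corollary \ref{bessel} gives $EQ\le Ch^2$, and $n'$ has bounded moments by Theorem \ref{critical}(iii).

Fix $I$ and condition on its being a union of arms. This says only that $I$ is yellow and that its neighbors in $B_R(y)$ are blue. So with conditional probability at least $c$, there is a circuit in $B_{4h}(y)\setminus B_{3h}(y)$ all of whose sites outside $I$ are blue. We always have $Y\supset I\cap\Delta$, and on this event $Y$ agrees with $I$ inside the circuit. Then each $G$ agrees, near $S$, with the union of the pockets $D'$ it contains, and so $\Phi(I)\le X'$. Summing over $I$ and using H\"older's inequality,
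\begin{align*}
EX^{3/2}&\le\sum_I\Phi(I)^{3/2}P(I\text{ is a union of arms})\le c^{-1}E\bigl[2^nX'^{3/2}\bigr]\\
&\le c^{-1}(EQ)^{3/4}\bigl(E[2^{4n}n'^3]\bigr)^{1/4}\le Ch^{3/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Contour Integration}

Fix a center of rotational symmetry of $\mathfrak F$. Its translates by periods will be called \emph{centers}.

\begin{lemma}\label{contour}
Let $r>0$. For small $\eps$ and large $N$ there is a complex measure $\kappa$ on $\{r\le|w|\le r+6K\eps\}$ with
\begin{equation}\label{moments}
\|\kappa\|\le Cr,\qquad \int d\kappa=\int w\,d\kappa=0,
\end{equation}
such that, for each $j$ and each center $x$ with $B_{3rN}(x)\subset N\mathcal D$,
\[
\Bigl|\frac1N\,\EE_j\,p\bigl(D_j;B_{rN}(x)\bigr)+\int u_j(x+Nw)\,d\kappa(w)\Bigr|\le C_r\,\eps^{\vartheta/6}+o(1).
\]
Here $C$ does not depend on $r$, and $o(1)$ refers to $N\to\infty$ with $r$ and $\eps$ fixed.
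\end{lemma}

\begin{proof}
Put $h=\eps N$, $R=Kh$ and $\rho=\sqrt\eps\,N$. Let $\omega$ be the coloring and $Y$ the yellow cluster of $o_j$.

\smallskip\noindent\emph{Step 1: Patches.}
To make a \emph{blue patch} at $y$, take a new coloring of $\T$, conditioned to have a blue circuit in $B_{2h}(y)\setminus B_h(y)$. Keep the closed disc bounded by the innermost such circuit, together with its colors. This circuit is determined by the colors on and inside it. Copying the patch onto an independent fair coloring therefore produces the conditioned law, whose density is at most $1/c$. Copying $k$ independent patches in succession gives density at most $c^{-k}$. Yellow patches are defined in the same way.

Place blue patches at equally spaced points of the circle of radius $rN+4R$ about $x$. Do the same with yellow patches on the circle of radius $rN+5R$. Take the spacings between $h/2$ and $h$, and the numbers of points divisible by three. Given $\T$, the patches are independent of each other and of $\omega$. The patches of each color have a connected union, which covers the $h/2$--neighborhood of their circle. Patches of different colors are disjoint.

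\smallskip\noindent\emph{Step 2: The cut.}
Let $Y^*$ consist of the sites of the yellow patches, and of all sites that can be reached from them through sites which are yellow in $\omega$ and lie in no blue patch. Consider the triangles of $D_j$ which lie inside the yellow circle and have no vertex in $Y^*$. Let $D^*$ be the union of their components of diameter at least $3R$.

The set $Y^*$ does not enter the blue circle, while $D_j$ is connected and, if nonempty, reaches the boundary of $\Lambda_N$. So $D^*$ agrees with $D_j$ on and next to $B_{rN}(x)$.

Divide $B_{rN+6R}(x)\setminus B_{rN}(x)$ into at most $Cr/\eps$ cells $S$, with marked points $y_S\in S$, so that $S\subset B_h(y_S)$. Make this choice invariant under rotation by $120^\circ$ about $x$. For other centers use the translated cells and patch locations. Then
\begin{equation}\label{split}
p(D^*)=p\bigl(D_j;B_{rN}(x)\bigr)+\sum_Sp(D^*;S).
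\end{equation}

\smallskip\noindent\emph{Step 3: The pieces are pockets.}
Call a site \emph{free} if it is neither in $Y$ nor adjacent to $Y$. Form $\tilde\omega$ from $\omega$ by copying the blue patches onto the free sites only, and then copying the yellow patches in full. We claim that each component $D'$ of $D^*$ is a pocket of $\tilde\omega$. Its vertices lie outside $Y\cup Y^*$, and its apexes lie in $Y\cup Y^*$.

Let $v$ be a site of $\partial D'$. It lies in no yellow patch. If it is adjacent to $Y$, it is blue in $\omega$ and is not changed. Otherwise it is free and has a neighbor in $Y^*$, which lies outside the blue patches. If $v$ lies in no blue patch, it is blue by the definition of $Y^*$. If it lies in some, it is on the bounding circuit of each of them. In every case $v$ is blue in $\tilde\omega$.

Next, $D'$ lies in one component $O$ of the complement of the union of the yellow patches. Since that union is connected, so is $\partial O$. The sites of $\partial O$ are interior to no patch, so they are yellow in $\tilde\omega$. From any apex of $D'$, follow a path in $Y\cup Y^*$ until it first meets a yellow patch. Such a path exists because $Y$ reaches the boundary of $\Lambda_N$. It ends on $\partial O$, and its earlier sites are yellow and unchanged. This proves the claim, using only sites in $B_{2rN}(x)$.

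Given $\T$ and $Y$, the free sites are fairly colored in $\omega$. By Step 1, the law of $\tilde\omega$ thus has density at most $c^{-Cr/\eps}$ with respect to that of $\omega$, uniformly in $N$. Bound the number of components of $D^*$ by Theorem \ref{critical}(iii), and apply Cauchy--Schwarz and Lemma \ref{closed}. This gives
\begin{equation}\label{small}
\EE_j|p(D^*)|=o(N).
\end{equation}
Only a bounded number of patches meet $B_R(y_S)$. So the restriction of $\tilde\omega$ to this disc has density bounded independently of $r$ and $\eps$, and Lemma \ref{local} gives
\begin{equation}\label{cell}
\EE_j|p(D^*;S)|^{3/2}\le Ch^{3/2}.
\end{equation}
Let $D^\circ$ be defined like $D^*$, but with all triangles in place of those of $D_j$. The same argument, with $Y=\emptyset$, proves \eqref{cell} for $D^\circ$.

\smallskip\noindent\emph{Step 4: Expectations along the cut.}
Let $A_S$ be the event that no yellow path of $\omega$ crosses $B_\rho(y_S)\setminus B_{4R}(y_S)$. Let $A_S'$ be the event that $Y$ misses $B_{3\rho}(y_S)$. By Theorem \ref{critical}(ii), each fails with probability at most $C_r\eps^{\vartheta/2}$. Put
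\[
X_S=p(D^\circ;S)\,\mathbf 1_{A_S},\qquad J_S=\mathbf 1_{A_S'}\,\mathbf 1\{B_\rho(y_S)\subset D_j\}.
\]

Whether a triangle in or next to $S$ lies in a component of diameter at least $3R$ can be decided inside $B_{4R}(y_S)$. On $A_S'$, the disc $B_\rho(y_S)$ is contained in $D_j$ or disjoint from it. Hence
\[
p(D^*;S)=J_SX_S\quad\text{on }A_S\cap A_S'.
\]

On $A_S$, the paths which determine $Y^*\cap B_{4R}(y_S)$ stay within distance $\rho+2$ of $y_S$. So $X_S$ depends only on the triangulation, colors and patches in $B_{2\rho}(y_S)$. On the other hand, $J_S$ depends only on the triangulation and colors outside $B_{5\rho/2}(y_S)$. Thus the two are independent. Moreover $|\EE_jJ_S-u_j(y_S)|\le C_r\eps^{\vartheta/2}$. By \eqref{cell} and H\"older's inequality, $|\EE X_S|\le Ch$ and
\begin{equation}\label{factor}
\bigl|\EE_j\,p(D^*;S)-u_j(y_S)\,\EE X_S\bigr|\le C_r\,h\,\eps^{\vartheta/6}.
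\end{equation}

Let $\kappa$ have mass $N^{-1}\EE X_S$ at $(y_S-x)/N$. It does not depend on $j$ or, by periodicity, on $x$, and $\|\kappa\|\le Cr$. Rotating a cell by $120^\circ$ multiplies both the point and its mass by $\tau$, so the two integrals in \eqref{moments} vanish. Now sum \eqref{factor} over the cells and use \eqref{split} and \eqref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The maps $\varphi_N$ are equicontinuous. By \eqref{holder} and the Arzel\`a--Ascoli argument, every subsequence therefore has a further one along which $u_j\circ(N\varphi_N)$ and $u^B_j\circ(N\varphi_N)$ converge uniformly on $\mathbb T$ to continuous functions. By Lemma \ref{same} the two limits coincide; call the common limit $g_j$. It suffices to prove that $g_j=h_j$.

No triangle at $o_j$ lies in $D_j$, so $g_j=0$ on the side $\{h_j=0\}$. By \eqref{one} and \eqref{holder}, $g_0+g_1+g_2=1$. Put
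\[
F=\sum_j\bar\tau^j\,g_j\circ\varphi^{-1}.
\]

Let $z\in\mathcal D$ be at distance more than $4r$ from the boundary. Let $x$ be a center nearest to $Nz$, and let $B$ be the set of triangles in $B_{rN}(x)$. The sum of $dz$ is zero around $B\setminus D_j$ and also around $B$. Comparing the two sums gives
\[
p(D_j;B)+q(D_j;B)=-\sum_{e\in\partial B}dz(e)\,\mathbf 1\{e\text{ is a side of a triangle of }D_j\}.
\]
The contour $\partial B$ is not random and has length $O(N)$. After rescaling, the integral of a smooth function along it converges to the integral along the circle, by Green's theorem. The length bound extends this to continuous functions. Hence, by \eqref{holder},
\[
\frac1N\,\EE_j\bigl[p(D_j;B)+q(D_j;B)\bigr]\longrightarrow-\oint_{|w|=r}g_j\circ\varphi^{-1}(z+w)\,dw.
\]
Insert this and Lemma \ref{contour} into \eqref{cr}. Take weak subsequential limits of $\kappa$, first as $N\to\infty$ and then as $\eps\to0$. We obtain a measure $\kappa_r$ on $\{|w|=r\}$ which satisfies \eqref{moments} and, for all such $z$,
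\begin{equation}\label{mean}
\int F(z+w)\,d\kappa_r(w)=0,\qquad \int F(z+w)\,d\overline{\kappa_r}(w)=\oint_{|w|=r}F(z+w)\,d\bar w.
\end{equation}

Write $\int\bar w\,d\kappa_r=2\pi ir^2b_r$. The numbers $b_r$ are bounded; let $b$ be a limit point as $r\to0$. The identities \eqref{mean} pass to any mollification $G$ of $F$. Expand $G$ to first order at $z$. By \eqref{moments}, the identities become
\[
b_r\,\bar\partial G(z)=O(r),\qquad (1-\bar b_r)\,\partial G(z)=O(r).
\]
So $F$ is holomorphic if $b\ne0$, and antiholomorphic if $b=0$.

We finish as in \cite{KS}. The continuous map $F\circ\varphi$ sends $\mathbb T$ into itself and each side into itself. It therefore fixes the vertices and has degree $+1$ on the boundary. By the argument principle it cannot be antiholomorphic, and it is a conformal automorphism of $\mathbb T$. As it fixes three boundary points, it is the identity. Since $\sum_jg_j=1$, this says that $g_j=h_j$.

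Lemma \ref{coupling} applies to both colors, and the coloring of $\T$ is symmetric. So the same proof applies in yellow. \qed

\section{Conclusion}

The triggers of Definition \ref{model} entered only through Lemma \ref{coupling}: they give a flower the connection probabilities of a randomly triangulated hexagon. After that, the limit was identified using the bounded geometry, local independence, periodicity and rotational symmetry of $\T$. The method has one evident limitation. Lemma \ref{closed} rests on the tail of a convergent series, so the proof gives no rate of convergence.

\section{Appendix 1: Crossing Estimates}

\begin{lemma}[cf.~\cite{Li}]\label{energy}
Let $I,J$ be disjoint boundary arcs of a fairly colored triangulated disc. Let $g$ be a real function on its sites, equal to $0$ on $I$ and to $1$ on $J$. Then
\[
P(\text{a blue path joins $I$ to $J$})\le48\sum_{\text{edges }vv'}\bigl(g(v)-g(v')\bigr)^2 .
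\]
\end{lemma}

\begin{proof}
Attach new sites $v_I,v_J$ along $I,J$, and set $g(v_I)=0$, $g(v_J)=1$. Attach sites $v_1,v_2$ along the two remaining arcs, and join both to $v_I$ and $v_J$. Adding the edge $v_Iv_J$ gives a triangulation of the sphere.

Define a balanced $f$ as follows. On the two triangles at $v_Iv_J$ it is zero. On any other triangle containing $v_1$ or $v_2$, it is the increment of $g$ on the opposite side, and minus half of that on the other two sides. On all remaining triangles it is the increment of $g$. Then $\sum|f|^2$ is at most three times the sum in the statement.

Suppose that the crossing exists, that $v_I,v_J$ are blue, and that $v_1,v_2$ are yellow. Then the triangle $v_Iv_Jv_2$ avoids the cluster of $v_1$, so it lies in a pocket $D$ with $v_Iv_J$ on its boundary. The increments of $g$ around $\partial D$ add up to zero, and $f$ omits just the one on $v_Iv_J$. So $|f(D)|=1$. The four prescribed colors have probability $\frac1{16}$, and Corollary \ref{bessel} completes the proof.
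\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Approximate an $\ell\times\lambda\ell$ rectangle, to within a bounded distance, by a triangulated disc in $\T$. Cover one long side by $O(\lambda k)$ arcs $I$ of diameter at most $\ell/k$, and let $J$ be the opposite side. For each $I$, let $g$ interpolate logarithmically between the distances $\ell/k$ and $\ell/2$ from a point of $I$. Its energy is at most $C/\log k$.

Fix $k$ large. By Lemma \ref{energy} in yellow, each $I$ has no yellow path to $J$ with probability at least $\frac12$. By Harris's inequality, this holds for all $I$ at once with probability at least $2^{-C\lambda k}$. In that case a blue path crosses the rectangle the long way. Combining a bounded number of rectangles by Harris's inequality gives (i). Independent circuits in concentric annuli then give (ii).

For (iii), each path crosses one of $O(L^2/\ell^2)$ fixed annuli with radii $\ell/10$ and $\ell/5$. If $7m$ of the paths cross the same annulus, no set of fewer than $m$ sites blocks all its crossings. By Menger's theorem there are then $m$ disjoint crossings. By (i) and the BK inequality, this has probability at most $(1-c)^m$.
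\end{proof}

\section{Appendix 2: Equivalence of the Separation Probabilities}

Lemma \ref{coupling} preserves connections, but need not preserve self--avoidance when a path visits a flower twice. Here we show that this does not matter. The counting in Case 1 below is in the spirit of the five--arm argument of \cite{KSZ}.

\begin{lemma}\label{same}
For each $\delta>0$, we have $u_j^B(z)-u_j(z)\to0$ uniformly over the vertices $z$ at distance at least $\delta N$ from the boundary.
\end{lemma}

\begin{proof}
By \eqref{holder} we may assume that $z$ is not on an iris. A \emph{class} is a maximal set of blue petals connected within their flower, or a single blue site outside the flowers. Let $G^+$ be the graph on the blue non--iris sites in which adjacent tiles are joined, and so are any two sites of one class. Let $G^-$ be obtained from it by contracting each class. Under the coupling of Lemma \ref{coupling}, these graphs are the same in both models.

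Fix a curve from $z$ to infinity which runs along tile boundaries and enters no flower. Call a closed walk \emph{odd} if it crosses this curve an odd number of times. Let $A^\pm$ be the event that $G^\pm$ has an odd simple cycle through $e_j$. A simple cycle of $G^-$ lifts to a simple blue cycle in either model. Such a cycle in turn gives one of $G^+$ when its irises are skipped. So in both models
\[
A^-\subset\{z\in D_j\}\subset A^+ .
\]
It remains to show that $P_j(A^+\setminus A^-)\to0$, uniformly in $\T$.

Let $\mathcal B$ be the block (two--connected component) of $G^-$ containing $e_j$. For $x\in\mathcal B$, let $K_x$ be the set of classes which lose their connection to $\mathcal B$ when $x$ is deleted. These sets are disjoint.

Suppose $A^+\setminus A^-$ occurs, and let $\Pi$ be an odd simple cycle of $G^+$ through $e_j$. The block $\mathcal B$ has no odd cycle. Otherwise we could join the ends of $e_j$ to that cycle by disjoint paths, and one of the two ways around it would realize $A^-$. So the image of $\Pi$ in $G^-$ makes an odd excursion from some $x\in\mathcal B$ into $K_x$. As $\Pi$ visits $x$ twice, $x$ lies in a flower.

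Put $\ell=\eps N$. The excursion winds around $z$. If it stays within distance $\ell$ of $x$, a blue path joins $B_{2\ell}(z)$ to the boundary, which has probability at most $C(\eps/\delta)^\vartheta$. Otherwise $\Pi$ visits a class $v\in K_x$ at distance at least $\ell-2$ from $x$. Let $x_1,\dots,x_k$ be those cut vertices of $G^-$ between $x$ and $v$ which are within distance $\ell/2$ of $x$. Fix a large integer $m$.

\smallskip\noindent\emph{Case 1: $k\le m$.}
For a flower $\mathscr F$, let $V_{\mathscr F}$ be the event that it contains a class $x\in\mathcal B$ for which $K_x$ reaches distance $\ell/2$ from $\mathscr F$. Since the sets $K_x$ are disjoint, Theorem \ref{critical}(iii) gives $\sum_{\mathscr F}P_j(V_{\mathscr F})\le C_\eps$.

By Menger's theorem there are two paths in $G^-$ from $x$ to $v$ which share only their ends and the cut vertices between them. Put $\theta=1/(4m+4)$. The radii $N^{i\theta}$, $1\le i\le2m+2$, define $2m+1$ annuli about the flower $\mathscr F$ of $x$. For large $N$, one of these is at distance more than $4$ from all the $x_i$. The second path yields a blue crossing of it, within classes of $K_x$ that the first path does not use. Recoloring the sites of this crossing affects neither $\mathcal B$ nor the first path. So $V_{\mathscr F}$ and the crossing occur disjointly. By Reimer's inequality and Theorem \ref{critical}(ii), this case has probability at most $C_\eps(2m+1)N^{-\theta\vartheta}$.

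\smallskip\noindent\emph{Case 2: $k>m$.}
Call a class $x'$ in a flower \emph{bad} if
\begin{itemize}
\item it is connected to the ends of $e_j$, but adjacent to neither; and
\item it meets a simple cycle $O$ of $G^+$, of diameter at least $\ell/3$, such that every path from $O$ to $e_j$ meets $x'$.
\end{itemize}
Each $x_i$ is bad: $\Pi$ visits it before and after $v$, and the stretch in between closes up to such a cycle. We show that the expected number of bad classes is at most $C_\eps$. This case then has probability at most $C_\eps/m$.

Given a bad class $x'$, take a shortest blue path in $\T$ from $e_j$ to $x'$. Let $y$ be its only site adjacent to $x'$. Turn yellow all other neighbors of $x'$ which are connected to $e_j$ off $x'$. These are among the twelve hexagons around the flower. The path and the cycle $O$ survive, and now $y$ separates $O$ from $e_j$ in $G^+$.

For a block of $G^+$ which is connected to $e_j$ but does not contain it, call its cut vertex on the side of $e_j$ its \emph{root}. After the recoloring, the block containing $O$ has its root in $x'\cup\{y\}$. For a given flower, the recoloring is at most $2^{12}$--to--one. So the expected number of bad classes is at most a constant times the expected number of rooted blocks of diameter at least $\ell/3$.

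With their roots removed, these blocks are connected and disjoint. Each gives a blue path in $\T$ of diameter at least $\ell/4$, on replacing the edges within classes by paths within flowers. No site lies on more than six of these paths. Theorem \ref{critical}(iii) now gives the required bound.

\smallskip
Altogether, $\limsup_N P_j(A^+\setminus A^-)\le C(\eps/\delta)^\vartheta+C_\eps/m$. Let $m\to\infty$ and then $\eps\to0$.
\end{proof}

\end{document}
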